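\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the phase transition beyond $\sigma=2p$]{A short proof of the symmetry and the phase transition for critical quasilinear Hartree equations beyond $\sigma=2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of P.~Le on the positive finite-energy solutions of
\[
-\Delta_pu=\big(|x|^{-\sigma}*u^{q}\big)u^{q-1}\quad\text{in }\R^N,
\qquad q=\frac{p(2N-\sigma)}{2(N-p)}>1,\qquad 2p<\sigma<N.
\]
Such solutions are radial about a point and strictly decreasing. According to the sign of $\sigma(p-2)+2p$, they decay at the $p$-harmonic rate, at that rate with a logarithmic correction, or at a slower rate with an explicit coefficient. The original proof finds the decay first and then moves planes in each regime. We reverse the order. A truncation inequality gives boundedness. Continuous Steiner symmetrization then gives symmetry in all regimes at once, without any decay rate. Finally, the three rates are read off from the flux of the radial solution.
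\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the earlier theory}

For $N\ge3$, $1<p<N$ and $0<\sigma<N$, put
\[
p^*:=\frac{Np}{N-p},\qquad q:=p^*_\sigma:=\frac{p(2N-\sigma)}{2(N-p)},
\]
and let $D^{1,p}(\R^N)$ consist of the functions in $L^{p^*}(\R^N)$ with gradient in $L^p(\R^N)$. This note concerns the problem
\begin{equation}\label{eq:main}
-\Delta_pu=\big(|x|^{-\sigma}*u^q\big)u^{q-1}\quad\text{in }\R^N,
\qquad 0\le u\in D^{1,p}(\R^N),
\end{equation}
with $q>1$. We abbreviate $W:=|x|^{-\sigma}*u^q$ and $f:=Wu^{q-1}$. A weak solution is required to satisfy
\begin{equation}\label{eq:weak}
\int_{\R^N}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_{\R^N}f\varphi\,dx
\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
\end{equation}

For the local equation $-\Delta_pu=u^{p^*-1}$, V\'etois \cite{Vetois} and Sciunzi \cite{Sciunzi} obtained symmetry by proving sharp estimates at infinity and then moving planes. Dai, Li and Liu \cite{DLL} carried out this program for \eqref{eq:main} when $\sigma\le2p$, that is, when $q\ge p$. Le \cite{Le} recently treated the range $2p<\sigma<N$ and discovered that it contains three different decay laws. For the subcritical semilinear Choquard equation with a sublinear local factor, which is the analogue of $q<p$, symmetry has since been proved by Fan, Li and Zhang \cite{FLZ} and by Xia, Zhang and Zhang \cite{XZZ}, again by moving planes.

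\subsection{Why symmetry can come first}

The moving planes in \cite{Le} need sharp information on $u$ and $\nabla u$ at infinity, so this information must be obtained for a solution not yet known to be radial. After a Morrey--Adams--Moser regularity scheme, this is done there by blow-up and blow-down arguments, iterated barriers, Liouville theorems and the general decay theorem of \cite{DLL}. The planes are then moved with the help of Hardy inequalities and, for $p>2$, weighted Sobolev inequalities based on the integrability of negative powers of $|\nabla u|$.

We use none of these tools, because the symmetry has a cause that does not involve the far field. Cut the superlevel sets of $u$ into parallel chords, and slide the chords at unit speed towards a perpendicular hyperplane. The Dirichlet energy does not increase. The Hartree interaction, on the other hand, increases at first order as soon as chords move relative to one another. At a critical point all the chords must therefore have their midpoints on one hyperplane. Because the speed is bounded, the integrals in this argument converge once $\nabla u\in L^{p^*}$.

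This mechanism is not new. The sliding of intervals goes back to Rogers \cite{Rogers} and to Brascamp, Lieb and Luttinger \cite{BLL}. Brock \cite{Brock95,Brock00} developed continuous Steiner symmetrization and applied it to local $p$-Laplace equations, testing the equation with the difference between the symmetrized and the original solution. The first-order strictness of an attractive interaction is the key idea of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for aggregation--diffusion equations. Closest to our use is the work of Delgadino and Vaughan \cite{DV}. They derive the monotonicity of the $p$-Dirichlet energy under the unit-speed flow from that of nonlocal energies, and they observe that the method extends to functionals combining gradient and interaction terms. The results of \cite{CHVY,DV} are stated for integrable densities, whereas here $u^q\notin L^1$ when $\sigma\ge2N/p$. We prove everything that we need about the symmetrization.

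\subsection{Main results}

For $2p<\sigma<N$ we keep the notation of \cite{Le}:
\begin{gather*}
\gamma_h:=\frac{N-p}{p-1},\qquad \gamma_e:=\frac{N-p}{p},\qquad
\gamma_*:=\frac{\sigma-p}{p-q}=\frac{2(N-p)(\sigma-p)}{p(\sigma-2p)},\\
\Lambda:=\frac{\sigma(p-2)+2p}{2(p-1)},\qquad
h(\nu):=\nu^{p-1}\big(N-p-(p-1)\nu\big).
\end{gather*}
Our purpose is a new proof of the following result.

\begin{theorem}[{Le \cite[Theorem 1]{Le}}]\label{thm:main}
Suppose that $N\ge3$, $p>1$, $2p<\sigma<N$ and $q>1$. Every positive weak solution $u$ of \eqref{eq:main} is radially symmetric about some point and strictly decreasing in the radial variable. Its behavior as $|x|\to\infty$ is the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda>0$, then $u\simeq|x|^{-\gamma_h}$ and $|\nabla u|\simeq|x|^{-\gamma_h-1}$.
\item If $\Lambda=0$, then
\[
u\simeq|x|^{-\gamma_h}(\log|x|)^{1/(p-q)},\qquad
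|\nabla u|\simeq|x|^{-\gamma_h-1}(\log|x|)^{1/(p-q)}.
\]
\item If $\Lambda<0$, then $\gamma_*<\gamma_h$ and $m_0:=\int_{\R^N}u^q\,dx<\infty$. With $A_*:=(m_0/h(\gamma_*))^{1/(p-q)}$,
\[
r^{\gamma_*}u(r\omega)\to A_*,\qquad
r^{\gamma_*+1}\nabla u(r\omega)\to-A_*\gamma_*\omega\qquad(r\to\infty),
\]
uniformly in $\omega\in S^{N-1}$. Thus $u\simeq|x|^{-\gamma_*}$ and $|\nabla u|\simeq|x|^{-\gamma_*-1}$.
\end{enumerate}
\end{theorem}

The qualitative part of our proof does not distinguish between $\sigma>2p$ and $\sigma\le2p$. It gives the next statement, which contains the boundedness theorem \cite[Theorem 2]{Le} and the symmetry result of \cite{DLL}.

\begin{theorem}[Boundedness and symmetry]\label{thm:symmetry}
Suppose that $N\ge3$, $1<p<N$, $0<\sigma<N$ and $q>1$, and let $u\not\equiv0$ be a weak solution of \eqref{eq:main}. Then $u(x)=U(|x-x_0|)$ for some $x_0\in\R^N$, where $U\in C^1([0,\infty))$ is positive, tends to zero at infinity, and satisfies $U'(r)<0$ for $r>0$.
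\end{theorem}

\subsection{Proof strategy and organization}

Section \ref{sec:prelim} lists the classical tools that we quote; no result of \cite{Le} or \cite{DLL} is among them. Section \ref{sec:bounded} proves boundedness by testing with $(u-k)^+$. Section \ref{sec:symmetry} proves Theorem \ref{thm:symmetry}. From then on we work with the flux $F(r)=r^{N-1}|U'(r)|^{p-1}$. Section \ref{sec:gain} shows that $F$ is bounded or $u^q$ is integrable. In Section \ref{sec:phases}, a bounded flux gives the classical phase, while an unbounded flux satisfies
\[
\frac{d}{dr}F^{\frac{p-q}{p-1}}\simeq r^{-1-\Lambda}.
\]
One integration of this relation gives both the logarithmic and the slow rate.

The letters $c,C$ stand for positive constants, which may depend on $N,p,\sigma$ and $u$. We write $\|\cdot\|_m$ for the norm of $L^m(\R^N)$, and $g_1\simeq g_2$ when $cg_2\le g_1\le Cg_2$ near infinity.

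\section{Preliminaries}\label{sec:prelim}

\subsection{The exponents}

The definitions give, for $0<\sigma<N$,
\begin{equation}\label{eq:exp1}
\frac q{p^*}+\frac\sigma{2N}=1,\qquad q\gamma_e=N-\frac\sigma2,\qquad
\gamma_h-\gamma_e=\frac{\gamma_e}{p-1},\qquad p<p^*<2q.
\end{equation}
If $\sigma>2p$, then also
\begin{equation}\label{eq:exp2}
p-q=\frac{p(\sigma-2p)}{2(N-p)}>0,\qquad
\Lambda=\sigma+(q-1)\gamma_h-N=(p-q)(\gamma_*-\gamma_h).
\end{equation}

\subsection{Imported tools}

We use the Sobolev inequality and the Hardy--Littlewood--Sobolev inequality \cite{Lieb}, the latter in the form
\begin{equation}\label{eq:hls}
\big\||x|^{-\sigma}*g\big\|_{2N/\sigma}\le C\|g\|_{p^*/q}.
\end{equation}
With H\"older's inequality it gives $f\in L^{(p^*)'}(\R^N)$. By density, \eqref{eq:weak} therefore holds for every $\varphi\in D^{1,p}(\R^N)$.

Cutting the kernel at $|x|=R$, as in Hedberg \cite{Hedberg}, and applying H\"older's inequality to both parts, we get
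\begin{equation}\label{eq:split}
\big\||x|^{-\sigma}*g\big\|_\infty\le CR^{N-\sigma-N/m}\|g\|_m+CR^{-\sigma/2}\|g\|_{p^*/q}
\qquad\Big(R>0,\ \frac N{N-\sigma}<m\le\infty\Big).
\end{equation}
When the right-hand side is finite, $|x|^{-\sigma}*g$ is continuous, since each part is a convolution of functions in conjugate Lebesgue spaces.

We need two interior estimates for a weak solution $v\in W^{1,p}(B_2)$ of $-\Delta_pv=g$ in $B_2$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} (Serrin \cite{Serrin}.) If $m>N/p$, then $\|v\|_{L^\infty(B_1)}\le C(N,p,m)\big(\|v\|_{L^p(B_2)}+\|g\|_{L^m(B_2)}^{1/(p-1)}\big)$.
\item\label{R2} (DiBenedetto \cite{DiBenedetto}, Tolksdorf \cite{Tolksdorf}.) If $|v|,|g|\le L$ in $B_2$, then $v\in C^1(B_1)$ and $|\nabla v|\le C(N,p,L)$ in $B_1$.
\end{enumerate}
The remaining tools are one-dimensional: the Hardy--Littlewood maximal theorem, and Sard's theorem and the area formula for $C^1$ functions on $\R$.

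\section{Automatic boundedness}\label{sec:bounded}

In this section and the next, the assumptions are those of Theorem \ref{thm:symmetry}.

\begin{proposition}\label{prop:bounded}
We have $u\in C^1(\R^N)$, $u(x)\to0$ as $|x|\to\infty$, and $\nabla u\in L^{p^*}(\R^N)$. The functions $W$ and $f$ are bounded and continuous.
\end{proposition}

\begin{proof}
For $k>0$ let $A_k:=\{u>k\}$ and $z(k):=\|u\|_{L^{p^*}(A_k)}$, so that $k|A_k|^{1/p^*}\le z(k)$. Apply \eqref{eq:split} to $g=\min\{u,k\}^q$ with $m=\infty$ and $R=k^{-p^*/N}$. By \eqref{eq:exp1} both terms are at most $Ck^{p^*-q}$. Hence
\[
W\le|x|^{-\sigma}*(u^q\chi_{A_k})+Ck^{p^*-q}.
\]
Since $\sigma/(2N)=(p^*-q)/p^*$ and $q>p^*-q$, inequality \eqref{eq:hls} yields
\[
\|W\|_{L^{2N/\sigma}(A_k)}\le Cz(k)^q+C\big(k|A_k|^{1/p^*}\big)^{p^*-q}\le Cz(k)^{p^*-q},
\]
with $C$ independent of $k$. Now take $\varphi=(u-k)^+$ in \eqref{eq:weak}. By the Sobolev and H\"older inequalities,
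\[
c\|\varphi\|_{p^*}^p\le\int_{\R^N}f\varphi\,dx
\le\|W\|_{L^{2N/\sigma}(A_k)}\,z(k)^{q-1}\|\varphi\|_{p^*}
\le Cz(k)^{p^*-1}\|\varphi\|_{p^*}.
\]
As $u\le2\varphi$ on $A_{2k}$, this gives
\[
z(2k)\le Cz(k)^{\frac{p^*-1}{p-1}}.
\]
The exponent exceeds $1$, and $z(k)\to0$ as $k\to\infty$. So for each $\delta>0$ we have $z(2k)\le\delta z(k)$ for all large $k$. Thus $z(k)$, and with it $|A_k|$, decays faster than every power of $k$, and $u\in L^m(\R^N)$ for $p^*\le m<\infty$.

By \eqref{eq:split}, $W$ is bounded and continuous. Since $q>1$, it follows that $f\in L^m(\R^N)$ for all large finite $m$. Applying \ref{R1} on the balls $B_2(x)$, we see that $u$ is bounded and tends to zero at infinity. Then $f$ is bounded, and \ref{R2} gives $u\in C^1$ and $\nabla u\in L^\infty\cap L^p\subset L^{p^*}$.
\end{proof}

\section{Radial symmetry}\label{sec:symmetry}

\subsection{Sliding intervals}

For a bounded interval $I=(a_I,b_I)$ let $c_I$ be its midpoint. By a \emph{kernel} we mean a continuous even function $k:\R\to[0,\infty)$ which is nonincreasing on $[0,\infty)$. The attraction that an interval $J$ exerts on $I$ is
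\[
P_k(I,J):=\frac d{d\tau}\Big|_{\tau=0}\int_{I+\tau}\int_Jk(s-s')\,ds'\,ds
=\int_J\big[k(b_I-s)-k(a_I-s)\big]\,ds .
\]

\begin{lemma}\label{lem:two}
We have $P_k(J,I)=-P_k(I,J)$. If $c_I<c_J$, then $P_k(I,J)\ge0$, and the inequality is strict when $k$ is strictly decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Translating $J$ by $\tau$ has the same effect on the double integral as translating $I$ by $-\tau$. This is the first claim. The function $k(b_I-s)-k(a_I-s)$ is odd about $s=c_I$. If $c_I<c_J$, its integral over $J$ therefore equals its integral over the nonempty interval $(c_I+|a_J-c_I|,\,b_J)$. On that interval $|b_I-s|<|a_I-s|$.
\end{proof}

Fix $\lambda\in\R$ and put $v_I:=\operatorname{sgn}(\lambda-c_I)$, with $\operatorname{sgn}0=0$. Call $E\subset\R$ \emph{simple} if it is a finite, possibly empty, union of bounded open intervals with disjoint closures. Let each component $I$ of such a set move with velocity $v_I$, so that it stops when its midpoint reaches $\lambda$. Whenever intervals touch, merge them into one open interval, which then follows the same rule. Denote by $E_t$ the simple set obtained at time $t\ge0$. There are finitely many mergers, and between two of them each interval stops at most once. The motion is thus defined for all times, and the velocities change only finitely often.

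\begin{lemma}\label{lem:slide}
Let $E,E'$ be simple sets.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Up to finitely many points, $E_t$ is a disjoint union of translates $I+\tau_I(t)$ of the components $I$ of $E$. Here $|\tau_I(t)|\le t$ for all $t$, and $\tau_I(t)=v_It$ for small $t$.
\item For every kernel $k$, the integral $\int_{E_t}\int_{E'_t}k(s-s')\,ds'\,ds$ is nondecreasing in $t$.
\item $|E_t\setminus E'_t|\le|E\setminus E'|$. In particular, $E\subset E'$ implies $E_t\subset E'_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by construction. The integral in (b) is continuous in $t$. Except at finitely many times its derivative is $\sum(v_I-v_J)P_k(I,J)$, summed over the components $I$ of $E_t$ and $J$ of $E'_t$. Since $v_I>v_J$ implies $c_I<c_J$, every term is nonnegative by Lemma \ref{lem:two}.

Letting $k$ run through an approximate identity in (b), we get $|E_t\cap E'_t|\ge|E\cap E'|$. Together with $|E_t|=|E|$, this is the inequality in (c). The inclusion follows because $E_t$ is open and $E'_t$ is the interior of its closure.
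\end{proof}

\subsection{The Dirichlet energy under sliding}

Write $x=(s,y)\in\R\times\R^{N-1}$, and for $\ell>0$ set $E(y,\ell):=\{s:u(s,y)>\ell\}$. Call $(y,\ell)$ \emph{regular} if $\partial_1u(s,y)\ne0$ whenever $u(s,y)=\ell$. By Sard's theorem this holds for each $y$ and almost every $\ell$, and we consider only regular pairs below. Since $u\in C^1$ tends to zero at infinity, these pairs form an open set. For each of them $E(y,\ell)$ is simple, and its endpoints are the solutions of $u(s,y)=\ell$. They depend continuously on $(y,\ell)$ by the implicit function theorem. Define
\begin{equation}\label{eq:ut}
u_t(s,y):=\int_0^\infty\chi_{E(y,\ell)_t}(s)\,d\ell ,
\end{equation}
so that $u_0=u$. The integrand is a Borel function of $(s,y,\ell)$. Indeed, $|E(y,\ell)_t\cap(s-\delta,s+\delta)|$ is continuous in $(s,y,\ell)$ by Lemma \ref{lem:slide}(c), and it equals $2\delta$ for some rational $\delta>0$ exactly when $s\in E(y,\ell)_t$.

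The following P\'olya--Szeg\H{o} inequality is known in closely related settings \cite{Brock95,DV}. Its proof by nonlocal approximation follows \cite{AL,BBM,DV}.

\begin{lemma}\label{lem:PS}
For every $t\ge0$ we have $u_t\in D^{1,p}(\R^N)$ and $\|\nabla u_t\|_p\le\|\nabla u\|_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slide}(c), the sets $E(y,\ell)_t$ decrease as $\ell$ increases. Hence
\begin{equation}\label{eq:levels}
u_t(s,y)>\ell\iff s\in E(y,\ell)_t\qquad\text{for almost every }(s,y,\ell).
\end{equation}
In particular $u_t$ and $u$ are equimeasurable, and $u_t\in L^{p^*}$.

Fix a radially nonincreasing $K\in C_c(\R^N)$ with integral $1$, put $K_\eps:=\eps^{-N}K(\cdot/\eps)$, and let
\[
Q_\eps(w):=\eps^{-p}\iint K_\eps(x-x')|w(x)-w(x')|^p\,dx\,dx'
=\int K(z)\Big\|\frac{w(\cdot+\eps z)-w}{\eps}\Big\|_p^p\,dz .
\]
For $\alpha\ge\beta$ one has $(\alpha-\beta)^p=p(p-1)\iint_{\beta\le\ell'<\ell<\alpha}(\ell-\ell')^{p-2}\,d\ell'\,d\ell$. Therefore
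\[
Q_\eps(u_t)=\frac{2p(p-1)}{\eps^p}\iint_{0<\ell'<\ell}(\ell-\ell')^{p-2}
\Big(|\{u_t>\ell\}|-\int_{\{u_t>\ell\}}\int_{\{u_t>\ell'\}}K_\eps(x-x')\,dx'\,dx\Big)d\ell'\,d\ell .
\]
The first term in parentheses does not depend on $t$. The subtracted integral is at least its value at $t=0$, by \eqref{eq:levels} and Lemma \ref{lem:slide}(b) with $k=K_\eps(\cdot,y-y')$. So $Q_\eps(u_t)\le Q_\eps(u)$.

Define $c_K>0$ by $\int K(z)|z\cdot\xi|^p\,dz=c_K|\xi|^p$. Since $\|u(\cdot+\eps z)-u\|_p\le\eps\|z\cdot\nabla u\|_p$, we have $Q_\eps(u)\le c_K\|\nabla u\|_p^p$. If $w$ is a mollification of $u_t$, then $Q_\eps(w)\le Q_\eps(u_t)$ by Jensen's inequality, and Fatou's lemma gives
\[
c_K\|\nabla w\|_p^p\le\liminf_{\eps\to0}Q_\eps(w)\le c_K\|\nabla u\|_p^p .
\]
Letting $w\to u_t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetry}}

A \emph{chord} is a component $I$ of one of the sets $E(y,\ell)$, taken together with the labels $y_I:=y$ and $\ell_I:=\ell$. Its ends are the points $I^-:=(a_I,y_I)$ and $I^+:=(b_I,y_I)$, at both of which $u=\ell_I$. We define a $\sigma$-finite measure $\mu$ on the chords by
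\[
\int\Phi(I)\,d\mu(I):=\int_{\R^{N-1}}\int_0^\infty\ \sum_{I\text{ component of }E(y,\ell)}\Phi(I)\ d\ell\,dy .
\]
By the area formula on each line and Proposition \ref{prop:bounded}, every Borel function $0\le g\in L^{(p^*)'}(\R^N)$ satisfies
\begin{equation}\label{eq:area}
\int\big[g(I^+)+g(I^-)\big]\,d\mu(I)=\int_{\R^N}g\,|\partial_1u|\,dx\le\|g\|_{(p^*)'}\|\nabla u\|_{p^*}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
\emph{Step 1: testing the equation.} Take $\varphi=u_t-u$ in \eqref{eq:weak}. By H\"older's inequality and Lemma \ref{lem:PS},
\[
\int_{\R^N}f\,(u_t-u)\,dx\le\|\nabla u\|_p^{p-1}\big(\|\nabla u_t\|_p-\|\nabla u\|_p\big)\le0 .
\]
By \eqref{eq:ut}, the left-hand side is the integral with respect to $d\ell\,dy$ of
\[
\int_{E(y,\ell)_t}f(s,y)\,ds-\int_{E(y,\ell)}f(s,y)\,ds
=\sum_I\int_0^{\tau_I(t)}\big[f(b_I+s,y)-f(a_I+s,y)\big]\,ds,
\]
where $I$ runs over the components of $E(y,\ell)$ and we used Lemma \ref{lem:slide}(a). Divide by $t$ and let $t\downarrow0$. Since $f$ is continuous, the term corresponding to $I$ tends to $v_I[f(I^+)-f(I^-)]$. Its absolute value is at most $2Mf(I^+)+2Mf(I^-)$, where $M$ is the centered maximal operator in the variable $s$. The maximal theorem on each line gives $Mf\in L^{(p^*)'}(\R^N)$. So \eqref{eq:area} allows dominated convergence, and
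\begin{equation}\label{eq:force}
\int v_I\big[f(I^+)-f(I^-)\big]\,d\mu(I)\le0 .
\end{equation}

\emph{Step 2: the midpoints lie on a hyperplane.} For chords with $y_I\ne y_J$, which is the case for $\mu\otimes\mu$-almost every pair, put
\[
k_{IJ}(s):=\big(s^2+|y_I-y_J|^2\big)^{-\sigma/2},\qquad
H(I,J):=q\,(\ell_I\ell_J)^{q-1}P_{k_{IJ}}(I,J).
\]
Insert $u^q=q\int_0^\infty\ell^{q-1}\chi_{\{u>\ell\}}\,d\ell$ into the definition of $W$. Since $u(I^+)=\ell_I$, we find
\[
f(I^+)=q\int(\ell_I\ell_J)^{q-1}\int_Jk_{IJ}(b_I-s)\,ds\,d\mu(J).
\]
The same formula with $a_I$ in place of $b_I$ gives $f(I^-)$. Consequently
\[
f(I^+)-f(I^-)=\int H(I,J)\,d\mu(J),\qquad
\int|H(I,J)|\,d\mu(J)\le f(I^+)+f(I^-).
\]
Thus $H\in L^1(\mu\otimes\mu)$ by \eqref{eq:area}. It is antisymmetric by Lemma \ref{lem:two}, so \eqref{eq:force} becomes
\[
\iint(v_I-v_J)H(I,J)\,d\mu(I)\,d\mu(J)\le0 .
\]
By Lemma \ref{lem:two} again, the integrand is strictly positive wherever $v_I\ne v_J$. Hence $\operatorname{sgn}(\lambda-c_I)=\operatorname{sgn}(\lambda-c_J)$ for almost every pair. Applying this to all rational $\lambda$, we obtain $c_I=c_J$ for almost every pair. So almost all chords have the same midpoint $\lambda_0$, and almost every $E(y,\ell)$ is empty or a single interval centered at $\lambda_0$. By continuity, $u(s,y)$ is a nonincreasing function of $|s-\lambda_0|$ for each $y$.

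\emph{Step 3: the radial profile.} The problem is invariant under rotations, so Step 2 applies in every direction. Translate $u$ so that it is symmetric in each coordinate hyperplane. Then $u(-x)=u(x)$. If $\{x\cdot e=\lambda\}$ is a hyperplane of symmetry, then so is $\{x\cdot e=-\lambda\}$. This forces $\lambda=0$, because a nonzero function vanishing at infinity has no period. Thus $u(x)=U(|x|)$ with $U\in C^1([0,\infty))$ nonincreasing, and $W$ is radial as well. Radial test functions in \eqref{eq:weak} give
\begin{equation}\label{eq:flux}
-r^{N-1}|U'(r)|^{p-2}U'(r)=F(r):=\int_0^rs^{N-1}W(s)U(s)^{q-1}\,ds .
\end{equation}
Since $W>0$ and $U(0)=\max u>0$, we have $F(r)>0$ for $r>0$. Therefore $U'<0$ on $(0,\infty)$, and $U>0$.
\end{proof}

\section{A power gain at infinity}\label{sec:gain}

From now on $2p<\sigma<N$, and $u$ is translated so that $u(x)=U(|x|)$. Put $G:=F^{1/(p-1)}$, a positive increasing function on $(0,\infty)$. Equation \eqref{eq:flux} reads
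\begin{equation}\label{eq:radial}
-U'(r)=r^{-\gamma_h-1}G(r),\qquad U(r)=\int_r^\infty s^{-\gamma_h-1}G(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:gain}
The flux $F$ is bounded, or $u^q\in L^1(\R^N)$.
\end{proposition}

\begin{proof}
Let $w(r):=r^{\gamma_e}U(r)$. Since $U$ decreases, $w(r)^{p^*}\le C\int_{r/2<|x|<r}u^{p^*}dx$. So $w$ is bounded and tends to zero at infinity. Set
\[
\eps_1:=\frac\sigma{2q},\qquad\eps_2:=\frac{\gamma_e}{2q-1},\qquad
\eps_0:=\min\{\eps_1,\eps_2\},\qquad\kappa:=\frac{2q-1}{p-1}.
\]
As in the decay bootstrap of \cite{Le}, the gain comes from $\kappa>1$.

\emph{Step 1: improving a majorant.} Suppose that
\begin{equation}\label{eq:majorant}
w(r)\le\psi(r):=\max\{A,Br^{-\eps}\}\qquad\text{for all }r>0,
\end{equation}
where $A\ge0$, $B>0$ and $0<\eps<\eps_1$. The constants in this step may depend on $\eps$, but not on $A$ or $B$. We have $\psi(s)\le\psi(r)\max\{1,(r/s)^\eps\}$ and $q\gamma_e=N-\sigma/2$, so scaling gives
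\[
W(r)\le\psi(r)^qr^{-\sigma/2}\int_{\R^N}\frac{\max\{1,|z|^{-q\eps}\}}{|e_1-z|^\sigma|z|^{N-\sigma/2}}\,dz .
\]
The integral converges because $q\eps<\sigma/2$ and $0<\sigma<N$. Hence
\begin{equation}\label{eq:Fprime}
F'(r)\le C\psi(r)^{2q-1}r^{\gamma_e-1}.
\end{equation}
If moreover $\eps<\eps_2$, integration from $0$ gives $F\le C\psi^{2q-1}r^{\gamma_e}$, that is, $G\le C\psi^\kappa r^{\gamma_h-\gamma_e}$. Since $\psi$ is nonincreasing, \eqref{eq:radial} then yields
\begin{equation}\label{eq:improve}
w\le C_\eps\psi^\kappa\qquad\text{on }(0,\infty).
\end{equation}

\emph{Step 2: removing $A$.} Fix $0<\eps<\eps_0$ and $A>0$ with $C_\eps A^{\kappa-1}\le1/2$. As $w$ is bounded and tends to zero, \eqref{eq:majorant} holds for some $B$. Where $Br^{-\eps}<A$, inequality \eqref{eq:improve} gives $w\le A/2$. So \eqref{eq:majorant} holds with $A/2$ in place of $A$ and the same $B$. Repeating this, we obtain \eqref{eq:majorant} with $A=0$, and then \eqref{eq:improve} gives $w\le Cr^{-\kappa\eps}$. In other words, for every $0<\eps<\kappa\eps_0$ there is $B_\eps$ with $w\le B_\eps r^{-\eps}$ on $(0,\infty)$.

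\emph{Step 3: the alternative.} If $\eps_1\le\eps_2$, we may take $\eps>\eps_1$. Then $q(\gamma_e+\eps)>N$, so $u^q\in L^1$. If $\eps_2<\eps_1$, we may take $\eps\in(\eps_2,\eps_1)$. Then \eqref{eq:Fprime} gives $F'\le Cr^{\gamma_e-(2q-1)\eps-1}$, which is integrable at infinity.
\end{proof}

\section{The three phases}\label{sec:phases}

\subsection{Bounded flux and the classical phase}

\begin{lemma}\label{lem:classical}
If $F$ is bounded, then $U\simeq r^{-\gamma_h}$, $|U'|\simeq r^{-\gamma_h-1}$, and $\Lambda>0$.
\end{lemma}

\begin{proof}
Here $G\simeq1$, so both rates follow from \eqref{eq:radial}. Since $W(r)\ge(1+r)^{-\sigma}\int_{B_1}u^q\,dx$, we get $F'\ge cr^{N-1-\sigma-(q-1)\gamma_h}=cr^{-1-\Lambda}$ for large $r$. As $F'$ is integrable, $\Lambda>0$.
\end{proof}

\subsection{Unbounded flux and the nonclassical rates}

\begin{lemma}\label{lem:nonclassical}
If $F$ is unbounded, then $\Lambda\le0$, $m_0=\int_{\R^N}u^q\,dx<\infty$, and $r^\sigma W(r)\to m_0$ as $r\to\infty$. Moreover,
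\[
U\simeq r|U'|\simeq
\begin{cases}
r^{-\gamma_h}(\log r)^{1/(p-q)}&\text{if }\Lambda=0,\\
r^{-\gamma_*}&\text{if }\Lambda<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:gain} gives $m_0<\infty$, and then $U(r)^q=o(r^{-N})$ by monotonicity. The limit of $r^\sigma W$ follows by the usual splitting (compare \cite{MVS,Le}). Namely, for $|x|=r$, the region $|x-y|<r/2$ contributes at most $Cr^NU(r/2)^q=o(1)$ to $r^\sigma W(r)$. Outside this region $r^\sigma|x-y|^{-\sigma}\le2^\sigma$, and the contribution tends to $m_0$ by dominated convergence.

Thus $W\simeq r^{-\sigma}$. Since $U$ decreases, for large $r$ and all $\tau\ge1$ we have
\[
F(r)\ge F(r)-F(r/2)\ge cU(r)^{q-1}r^{N-\sigma},\qquad
F(\tau r)-F(r)\le CU(r)^{q-1}(\tau r)^{N-\sigma}.
\]
It follows that
\begin{equation}\label{eq:doubling}
1\le\frac{G(\tau r)}{G(r)}\le C\tau^{\frac{N-\sigma}{p-1}}.
\end{equation}
The last exponent is smaller than $\gamma_h$ because $\sigma>p$. So \eqref{eq:radial} gives
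\begin{equation}\label{eq:theta}
\theta(r):=\frac{r^{\gamma_h}U(r)}{G(r)}=\int_1^\infty\tau^{-\gamma_h-1}\frac{G(\tau r)}{G(r)}\,d\tau\simeq1,
\end{equation}
that is, $U\simeq r^{-\gamma_h}G=r|U'|$. Using $F'=r^{N-1}WU^{q-1}$ and \eqref{eq:exp2}, we now compute
\begin{equation}\label{eq:key}
\big(G^{p-q}\big)'=\frac{p-q}{p-1}\,G^{1-q}F'
=\frac{p-q}{p-1}\,(r^\sigma W)\,\theta^{q-1}\,r^{-1-\Lambda}\simeq r^{-1-\Lambda}.
\end{equation}
Since $G$ is unbounded and $p>q$, we must have $\Lambda\le0$. Integration gives $G\simeq(\log r)^{1/(p-q)}$ if $\Lambda=0$, and $G\simeq r^{-\Lambda/(p-q)}=r^{\gamma_h-\gamma_*}$ if $\Lambda<0$.
\end{proof}

\subsection{The coefficient in the slow phase}

\begin{lemma}\label{lem:slow}
If $\Lambda<0$, then $r^{\gamma_*}U(r)\to A_*$ and $r^{\gamma_*+1}U'(r)\to-\gamma_*A_*$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:classical} the flux is unbounded, so Lemma \ref{lem:nonclassical} applies. Put
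\[
X(r):=r^{\gamma_*}U(r),\qquad Y(r):=\frac{r^{\gamma_*+1}|U'(r)|}{\gamma_*},\qquad
d:=N-p-(p-1)\gamma_*=N-\sigma-(q-1)\gamma_* .
\]
By \eqref{eq:exp2} we have $\gamma_*<\gamma_h$, so $d>0$. Equation \eqref{eq:flux} and the identity $U(r)=\int_r^\infty|U'|\,ds$ take the form
\[
h(\gamma_*)Y(r)^{p-1}=\frac d{r^d}\int_0^rs^{d-1}\big(s^\sigma W(s)\big)X(s)^{q-1}\,ds,\qquad
X(r)=\gamma_*r^{\gamma_*}\int_r^\infty s^{-\gamma_*-1}Y(s)\,ds .
\]
Both right-hand sides are averages with respect to probability measures whose mass escapes to infinity as $r\to\infty$. Let $\underline X$ and $\overline X$ be the lower and upper limits of $X$ at infinity. They are positive and finite by Lemma \ref{lem:nonclassical}. Since $s^\sigma W(s)\to m_0=h(\gamma_*)A_*^{p-q}$, we obtain
\[
A_*^{p-q}\,\underline X^{\,q-1}\le\liminf_{r\to\infty}Y^{p-1}\le\underline X^{\,p-1}
\le\overline X^{\,p-1}\le\limsup_{r\to\infty}Y^{p-1}\le A_*^{p-q}\,\overline X^{\,q-1}.
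\]
As $p>q$, this forces $A_*\le\underline X\le\overline X\le A_*$. All the inequalities are then equalities, so $X$ and $Y$ both tend to $A_*$.
\end{proof}

\begin{remark}
The same formulas give the coefficient at resonance, where Theorem \ref{thm:main} asserts only two-sided bounds. If $\Lambda=0$, then \eqref{eq:key} and $G\to\infty$ imply $G(\tau r)/G(r)\to1$ for each $\tau\ge1$. By \eqref{eq:doubling} and dominated convergence in \eqref{eq:theta}, $\theta\to1/\gamma_h$. Integrating \eqref{eq:key}, we find
\[
\lim_{r\to\infty}\frac{r^{\gamma_h}U(r)}{(\log r)^{1/(p-q)}}
=\bigg(\frac{(p-q)\,m_0}{(p-1)\,\gamma_h^{p-1}}\bigg)^{1/(p-q)} .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:symmetry} gives $u(x)=U(|x-x_0|)$ with $U'<0$ on $(0,\infty)$. By Lemmas \ref{lem:classical} and \ref{lem:nonclassical}, the flux is bounded exactly when $\Lambda>0$. If $x_0=0$, these two lemmas give (i) and (ii), and Lemma \ref{lem:slow} gives (iii). The general case follows because $|r\omega-x_0|/r\to1$ and $(r\omega-x_0)/|r\omega-x_0|\to\omega$ as $r\to\infty$, uniformly in $\omega\in S^{N-1}$.
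\end{proof}

\end{document}
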